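\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\allowdisplaybreaks

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[$H^\infty$-calculus with Rough Coefficients]{Bounded $H^\infty$-calculus for Degenerate Elliptic Boundary Value Problems with Rough Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a second order elliptic operator in non-divergence form with real leading coefficients on an $n$-dimensional manifold with boundary and bounded geometry. Let $T=\varphi_0\gamma_0+\varphi_1\gamma_1$ with $\varphi_1\ge0$ and $\varphi_0+\varphi_1>0$. Krietenstein and Schrohe obtained a bounded $H^\infty$-calculus in $L_p$ for H\"older continuous leading coefficients and smooth $\varphi_0,\varphi_1$. We obtain it for leading coefficients in VMO and arbitrary Borel functions $\varphi_0,\varphi_1$, for all $1<p<\infty$ and all positive angles, with constants independent of $T$. For $p\ge n$ and a suitable angle below $\pi/2$ the leading coefficients may be merely measurable, and neither restriction can be removed. In the VMO case the domain is $H^2_p\cap\ker T$ if $\varphi_0,\varphi_1\in C^{1,\alpha}_b$ with $\alpha>1-1/p$ and $\inf(\varphi_0+\varphi_1)>0$. This exponent is optimal.
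\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An operator on $L_p$ with a bounded $H^\infty$-calculus \cite{McI} of angle less than $\pi/2$ has maximal regularity, which is the usual starting point for solving quasilinear parabolic equations. There the coefficients depend on the unknown solution, so one wants to know how little smoothness the calculus needs. For boundary value problems it is commonly derived from a parametrix, and this uses smoothness heavily. Krietenstein and Schrohe \cite{KS} constructed such a parametrix for a boundary condition which passes from Robin to Dirichlet type and violates the Lopatinskii--Shapiro condition. We show that, for this problem, the regularity of the boundary operator plays no role in the calculus, and we determine what survives when the interior operator has no regularity either. The parametrix is replaced by a local estimate in which only the sign of the boundary condition enters.

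Let $X$ be a Riemannian manifold of dimension $n\ge2$ with boundary and bounded geometry \cite{Schick,GS}, and let $X^\circ$ be its interior. We fix an atlas of Fermi coordinates and study an operator which in these coordinates reads
\begin{equation}\label{eq:A}
A=-\sum_{j,k}a^{jk}(x)\partial_j\partial_k+\sum_jb^j(x)\partial_j+c(x).
\end{equation}
We call $A$ \emph{$M$-elliptic}, $M\ge1$, if the coefficients are measurable, $a=(a^{jk})$ is real and symmetric with eigenvalues in $[1/M,M]$, and the complex coefficients $b,c$ are bounded by $M$. We say that $a$ is \emph{in VMO with modulus $\omega$} if $\omega(r)\downarrow0$ as $r\downarrow0$ and
\[
|D|^{-1}\int_D|a-a_D|\,dx\le\omega(r)
\]
whenever $D$ is the intersection of a coordinate domain with a ball of radius at most $r$ centred in it. Here $a_D$ is the mean value. Uniformly continuous coefficients have this property.

With the trace $\gamma_0$ and the exterior normal derivative $\gamma_1$, the boundary operator is
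\begin{equation}\label{eq:T}
T=\varphi_0\gamma_0+\varphi_1\gamma_1,\qquad \varphi_1\ge0,\quad\varphi_0+\varphi_1>0,
\end{equation}
where $\varphi_0,\varphi_1$ are real Borel functions, defined at every point of $\partial X$. The condition $Tu=0$ depends only on $\beta=\varphi_0/\varphi_1\in(-1,\infty]$. Mixed Dirichlet--Neumann problems with an arbitrary Borel Dirichlet part are included.

For such $T$ the solutions need not lie in $H^2_p(X)$, and we define the realization by continuity in $\beta$. For closed operators we write $B_j\to B$ if there is an $s_0$ such that $(B_j+s)^{-1}\to(B+s)^{-1}$ strongly for all $s\ge s_0$.

\begin{prop}\label{prop:def}
Let $A$ be $M$-elliptic with $a$ in VMO, and let $1<p<\infty$. There is exactly one way to assign a closed, densely defined operator $A_\beta$ in $L_p(X)$ to every Borel function $\beta:\partial X\to[-1,\infty]$ such that:
\begin{enumerate}
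\item[(i)] if $\beta$ is bounded and Lipschitz, $A_\beta$ is $A$ with the domain $\{u\in H^2_p(X):\gamma_1u+\beta\gamma_0u=0\}$;
\item[(ii)] if the $\beta_j$ are uniformly bounded and converge to $\beta$ at every point, then $A_{\beta_j}\to A_\beta$;
\item[(iii)] $A_{\min(\beta,k)}\to A_\beta$ as $k\to\infty$.
\end{enumerate}
We have $C_c^\infty(X^\circ)\subset\mathcal D(A_\beta)\subset H^2_{p,\loc}(X^\circ)$, and $A_\beta u=Au$ on $\mathcal D(A_\beta)$.
\end{prop}

We put $A_T=A_{\varphi_0/\varphi_1}$. Under the hypotheses of \cite{KS} this is the operator considered there, by Theorem \ref{thm:domain} below.

\subsection*{Bounded $H^\infty$-calculus}
Write $\Sigma_\theta=\{\lambda\ne0:|\arg\lambda|<\theta\}$. A closed, densely defined operator $B$ is \emph{sectorial of type $\theta$} if its spectrum lies in $\overline{\Sigma_\theta}$ and $\lambda(B-\lambda)^{-1}$ is bounded outside every larger sector. Let $H^\infty_*(\Sigma_\vartheta)$ consist of the bounded holomorphic functions on $\Sigma_\vartheta$ with power decay at $0$ and $\infty$. For such $f$ and $\theta<\theta'<\vartheta$ put
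\[
f(B)=\frac1{2\pi i}\int_{\partial\Sigma_{\theta'}}f(\lambda)(\lambda-B)^{-1}\,d\lambda .
\]

\begin{defn}
An invertible operator $B$ has a \emph{bounded $H^\infty(\Sigma_\vartheta)$-calculus with constant $C$} if it is sectorial of a type less than $\vartheta$ and $\|f(B)\|\le C\|f\|_\infty$ for all $f\in H^\infty_*(\Sigma_\vartheta)$.
\end{defn}

The estimate then extends to all bounded holomorphic $f$, see \cite{Haase}.

\subsection*{Main results}

\begin{thm}\label{thm:main}
Let $A$ be $M$-elliptic with $a$ in VMO with modulus $\omega$. Let $1<p<\infty$ and $0<\vartheta<\pi$. There are $\nu$ and $C$, depending only on $X,p,\vartheta,M,\omega$, such that for every $T$ as in \eqref{eq:T} the operator $A_T+\nu$ has a bounded $H^\infty(\Sigma_\vartheta)$-calculus in $L_p(X)$ with constant $C$.
\end{thm}

The only smoothness left in this statement is the modulus $\omega$. It can be removed for $p\ge n$, at an angle which still gives maximal regularity.

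\begin{thm}\label{thm:meas}
There is $\vartheta_0=\vartheta_0(X,M)<\pi/2$ such that the following holds for $n\le p<\infty$ and $\vartheta_0<\vartheta<\pi$.
\begin{enumerate}
\item[(a)] In Theorem \ref{thm:main}, $\nu$ and $C$ can be chosen independently of $\omega$.
\item[(b)] Let $A$ be any $M$-elliptic operator and $T$ as in \eqref{eq:T}. There are operators $A_j$ with smooth leading coefficients $a_j\to a$ a.e.\ such that $(A_j)_T$ converges to a closed extension $A_T$ of $A|_{C_c^\infty(X^\circ)}$. The operator $A_T+\nu$ has a bounded $H^\infty(\Sigma_\vartheta)$-calculus in $L_p(X)$ with constant $C$, where $\nu$ and $C$ depend only on $X,p,\vartheta,M$.
\end{enumerate}
\end{thm}

We do not claim that the limit in (b) is independent of the approximation. For $n\ge3$ this is not to be expected, by Nadirashvili's example \cite{Nad}.

Smoothness of $T$ does matter for the domain.

\begin{thm}\label{thm:domain}
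Let $1<p<\infty$. Let $\varphi_0,\varphi_1$ be bounded and Lipschitz with $\inf(\varphi_0+\varphi_1)>0$.
\begin{enumerate}
\item[(a)] In the situations of Theorems \ref{thm:main} and \ref{thm:meas}, $A_T$ extends the restriction of $A$ to $H^2_p(X)\cap\ker T$.
\item[(b)] If $a$ is in VMO and $\varphi_0,\varphi_1\in C_b^{1,\alpha}(\partial X)$ with $1-1/p<\alpha\le1$, then $\mathcal D(A_T)=H^2_p(X)\cap\ker T$.
\end{enumerate}
\end{thm}

In case (b) it follows at once that $u\mapsto((A-\lambda)u,Tu)$ maps $H^2_p(X)$ bijectively onto $L_p(X)\oplus T(H^2_p(X))$ for all large $\lambda$ outside any given sector $\Sigma_\vartheta$.

Our last result shows that the exponent in Theorem \ref{thm:domain} and both restrictions in Theorem \ref{thm:meas} are optimal.

\begin{thm}\label{thm:sharp}
Let $X=(\R/2\pi\mathbb Z)^{n-1}\times[0,1]$ with the flat metric, and let $1<p<\infty$.
\begin{enumerate}
\item[(a)] For $\alpha=1-1/p$ there is $0\le\varphi\in C^{1,\alpha}(\partial X)$ such that, for all large $\mu$, the problem $(\mu^2-\Delta)u=1$, $\gamma_0u+\varphi\gamma_1u=0$ has no solution in $H^2_p(X)$.
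\item[(b)] If $p<n$, there are $M$ and an $M$-elliptic $A$ such that no closed extension of $(A+\nu)|_{C_c^\infty(X^\circ)}$ in $L_p(X)$ is sectorial, for any $\nu\in\R$.
\item[(c)] For every $\vartheta<\pi/2$ there are $M$ and an $M$-elliptic $A$ such that no such extension is sectorial of type $\vartheta$, for any $\nu\in\R$.
\end{enumerate}
\end{thm}

\subsection*{Relation to previous work}
For smooth data on bounded domains, Taira \cite{Taira} proved that $-A_T$ generates an analytic semigroup. The closest earlier result is the main theorem of \cite{KS}, which gives the calculus for $a\in C^\tau$ and $\varphi_0,\varphi_1\in C_b^\infty$, with constants depending on the derivatives of $\varphi_0,\varphi_1$; see also the survey \cite{Schrohe}. The journal version of \cite{KS} also admits $\varphi_0=1$, $\varphi_1=\varphi^2$ with $\varphi\in C^{2+\tau}$. Theorems \ref{thm:main} and \ref{thm:domain} contain both cases. Boundary operators with an additional tangential vector field are not considered here.

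For non-degenerate boundary conditions the calculus is known by Duong \cite{Duong} for real second order operators on bounded domains, and by Denk, Dore, Hieber, Pr\"uss and Venni \cite{DDHPV} for general problems with H\"older leading coefficients. In the absence of a boundary, uniformly continuous and small BMO coefficients were treated in \cite{DS} and \cite{DY}. For operators in divergence form with conormal conditions, rough Robin coefficients can be handled by forms and Gaussian bounds \cite{AtE,Daners}. That method does not apply to \eqref{eq:A}.

Several of our tools come from earlier work. The use of a positive adjoint solution $W$, its doubling and reverse H\"older properties, and heat kernel bounds relative to it are due to Bauman \cite{Bauman}, Fabes and Stroock \cite{FS}, and Escauriaza \cite{Esc}. Lemma \ref{lem:W} is a version of their results for the Neumann problem with drift. Accretivity in $L_2(W\,dx)$ was used on $\R^n$ by Escauriaza, Hidalgo-Palencia and Hofmann \cite{EHH}. The passage to $L_p$ rests on theorems of Duong and Robinson \cite{DR} and Martell \cite{Martell}. Blow-up proofs of analyticity in the supremum norm appear in \cite{AG}, and the use of convex functions of a vector-valued solution in \cite{Caff}. The operator $\mathcal K$ in Section \ref{sec:domain} is a variable coefficient form of the classical method of images for the Robin problem. The operator in Theorem \ref{thm:sharp}(b) is that of Gilbarg and Serrin \cite{GSer}.

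\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects solvability and comparison results. The central new estimate is Proposition \ref{prop:local}. It holds for all functions with $\re(\bar u\,\gamma_1u)\le0$ on the boundary, and therefore does not see $\beta$. In Section \ref{sec:calculus} we derive from it kernel bounds and the calculus on a compact model. We then pass to $X$, to Borel $\beta$, and to measurable $a$. Section \ref{sec:domain} identifies the domain, and Section \ref{sec:sharp} contains the counterexamples.

\section{Solvability and Comparison}\label{sec:prelim}
We write $d$ for the distance, $D(x,r)$ for open balls, and $B^s_p=B^s_{p,p}$ for the Besov spaces. Throughout, $q=\max\{p,n+1\}$, so that $H^2_q\subset C^1$. We abbreviate $a(\xi)=\sum a^{jk}\xi_j\bar\xi_k$ and $T_\beta=\gamma_1+\beta\gamma_0$.

\subsection*{The atlas}
We use the following standard consequences of bounded geometry \cite{Schick,GS}. The charts $U_l$ have uniformly bounded overlap, and their images are balls or half-cylinders of a fixed size. In boundary charts $\partial X=\{x_n=0\}$ and $\gamma_1=-\partial_n$. There are $r_0>0$, a partition of unity $(\psi_l)$ with supports $S_l$, and cut-offs $\chi_l\in C^\infty_c(U_l)$, $0\le\chi_l\le1$, with $\chi_l=1$ where $d(\cdot,S_l)\le4r_0$. These functions have uniformly bounded derivatives and vanishing normal derivatives. The volume of balls grows at most exponentially.

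\subsection*{Two normalizations}
Choose a real $\rho\in C^\infty_b(X)$ with $\gamma_1\rho=1$. Conjugation with $e^\rho$ preserves $a$ and replaces $\beta$ by $\beta+1$. We may also add a constant to $A$. Both operations enlarge $M$ by an amount depending only on $X$ and $M$. So we assume from now on that
\begin{equation}\label{eq:norm}
\beta\ge0,\qquad \re c\ge\tfrac14\,a^{-1}(\im b).
\end{equation}
The operator $A^\circ=-\sum a^{jk}\partial_j\partial_k+\sum(\re b^j)\partial_j$ is globally defined and also satisfies \eqref{eq:norm}. We write $A_N$ and $A^\circ_N$ for the realizations with $\beta=0$. Unless stated otherwise, $a$ is in VMO.

\subsection*{Classical solvability}
Put $\|u\|_{p,\mu}=\mu^2\|u\|_p+\mu\|\nabla u\|_p+\|\nabla^2u\|_p$.

\begin{prop}\label{prop:classical}
Let $\beta$ be bounded and Lipschitz. There are $\mu_1,C$, depending only on $X,p,M,\omega$ and the Lipschitz norm of $\beta$, such that for $\mu\ge\mu_1$ and $g\in L_p(X)$ the problem $(A+\mu^2)u=g$, $T_\beta u=0$ has a unique solution in $H^2_p(X)$, and $\|u\|_{p,\mu}\le C\|g\|_p$. The same holds for the condition $\gamma_0u=0$, and with $L_p\cap L_r$, $1<r<\infty$, in place of $L_p$.
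\end{prop}

On the half-space, without lower order terms, this is \cite[Theorem 2.4]{DKZ} with the trivial weight for $\beta=0$, and it is contained in \cite{DK} for the Dirichlet condition. The lower order terms, the term $\beta\gamma_0$, and the commutators with a partition of unity are perturbations of relative size $O(1/\mu)$. The method of continuity works equally in $L_p\cap L_r$. We also use the interior estimate \cite{CFL}: on the unit ball $D$, if $u\in H^2_p(D)$ and $Au\in L_r(D)$ with $p\le r<\infty$, then on every smaller ball $D'$
\begin{equation}\label{eq:interior}
\|u\|_{H^2_r(D')}\le C(\|Au\|_{L_r(D)}+\|u\|_{L_p(D)}).
\end{equation}

\subsection*{Maximum principles}

\begin{lem}\label{lem:bony}
Let a real $w\in H^2_{q,\loc}$ have a local maximum at $x_0$, and let $\gamma_1w\le0$ on $\partial X$ near $x_0$. Then $\esssup A^\circ w\ge0$ on every neighbourhood of $x_0$.
\end{lem}

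\begin{proof}
For interior points this is Bony's maximum principle \cite{Bony}. If $x_0\in\partial X$, add $\eps x_n-\delta|x-x_0|^2$ with $0<\eps\ll\delta$. The sum has a negative exterior normal derivative, so it has an interior local maximum near $x_0$. Apply the interior case and let $\eps,\delta\to0$.
\end{proof}

\begin{lem}\label{lem:comp}
\begin{enumerate}
\item[(a)] For $u\in H^2_{q,\loc}$ we have $A^\circ|u|^2\le2\re(\bar uAu)$.
\item[(b)] Let $\mu>0$, let $\beta\ge0$ be bounded and continuous, and let $u\in H^2_q(X)$. Let $U\in H^2_{q,\loc}(X)$ be real with $\liminf_{x\to\infty}U\ge0$. If $|(A+\mu^2)u|\le(A^\circ+\mu^2)U$ and $|T_\beta u|\le T_\beta U$, then $|u|\le U$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\bar u\nabla u=P+iJ$ with real $P,J$, and $u_\eps=(|u|^2+\eps^2)^{1/2}$. Then $a(\nabla u)\ge(a(P)+a(J))/u_\eps^2$. By \eqref{eq:norm},
\[
\re(\bar uA^\circ u)=\re(\bar uAu)+\im b\cdot J-|u|^2\re c\le\re(\bar uAu)+a(J)/u_\eps^2+M\eps^2 .
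\]
Since
\begin{equation}\label{eq:square}
A^\circ|u|^2=2\re(\bar uA^\circ u)-2a(\nabla u),
\end{equation}
we obtain (a) as $\eps\to0$. Moreover,
\[
u_\eps A^\circ u_\eps=\re(\bar uA^\circ u)-a(\nabla u)+a(P)/u_\eps^2\le\re(\bar uAu)+M\eps^2.
\]
Hence $(A^\circ+\mu^2)u_\eps\le|(A+\mu^2)u|+(M+\mu^2)\eps$. Also $T_\beta u_\eps\le|T_\beta u|+\beta\eps$. Thus $w=u_\eps-U-(1+M\mu^{-2})\eps$ satisfies $(A^\circ+\mu^2)w\le0$, $T_\beta w\le0$ and $\limsup_{x\to\infty}w\le0$. By Lemma \ref{lem:bony} it has no positive maximum. So $w\le0$, and (b) follows.
\end{proof}

\begin{lem}\label{lem:layer}
Let $Z=\{|y'|\le r,\ 0\le y_n\le h\}\subset\R^n$ with $0<h\le1\le r$, and suppose $|b|\le1/(2Mr)$. Let $w\in H^2_q(Z)$ satisfy $0\le w\le1$, $A^\circ w\le\kappa$ for a constant $\kappa\ge0$, and $\gamma_1w\le0$ on $\{y_n=0\}$. Then, with $C_0=M(2nM+2)$,
\[
w(0,y_n)\le\max_{|y'|\le r}w(y',h)+C_0h^2(\kappa+r^{-2}),\qquad0\le y_n\le h.
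\]
\end{lem}

\begin{proof}
The function $\Phi=\max w(\cdot,h)+|y'|^2/r^2+C_0(\kappa+r^{-2})(h^2-y_n^2)$ satisfies $A^\circ\Phi\ge\kappa+r^{-2}$ and $\gamma_1\Phi=0$ on $\{y_n=0\}$. By Lemma \ref{lem:bony}, $w-\Phi$ attains its maximum on the top or the side of $Z$. There $w\le\Phi$.
\end{proof}

\section{The Resolvent}\label{sec:resolvent}
We call $u$ \emph{dissipative} on a set if $\re(\bar u\,\gamma_1u)\le0$ at all points of $\partial X$ in that set. This is the case if $T_\beta u=0$ for some $\beta\ge0$.

\begin{prop}\label{prop:local}
Consider the following assertion. If $\lambda\notin\Sigma_\theta$, $\mu=|\lambda|^{1/2}\ge\mu_0$, and $u\in H^2_q(D)$ is dissipative on $D=D(x,K/\mu)$, then
\begin{equation}\label{eq:local}
|u(x)|\le\tfrac12\|u\|_{L_\infty(D)}+K\mu^{-2}\|(A-\lambda)u\|_{L_\infty(D)}.
\end{equation}
\begin{enumerate}
\item[(a)] For every $0<\theta<\pi/2$ it holds with $K,\mu_0$ depending only on $X,q,M,\omega,\theta$.
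\item[(b)] It holds with some $\theta<\pi/2$, $K$ and $\mu_0$ which depend only on $X$ and $M$.
\end{enumerate}
\end{prop}

\subsection*{Arbitrary angles}
\begin{proof}[Proof of Proposition \ref{prop:local}\,{\rm(a)}]
\emph{Step 1: blow-up.} Suppose the assertion fails. Then there are operators $A_j$ with the same $M$ and $\omega$, and $\lambda_j,x_j,u_j$, which violate \eqref{eq:local} with $K=j$ and $\mu_j\ge j^2$. We normalize $\|u_j\|_\infty=1$, pass to a chart, dilate by $\mu_j$, and divide the equation by $\mu_j^2$, keeping the notation. After translations and along a subsequence, one of two cases occurs. Either the domains of the $u_j$ exhaust $\R^n$ and $x_j=0$, or they exhaust $\overline{\R^n_+}$ and $x_j=(0,h_j)$ with $h_j$ convergent. We have
\[
|u_j|\le1,\quad|u_j(x_j)|>\tfrac12,\quad|(A_j-\lambda_j)u_j|\le1/j,\quad\lambda_j\to\lambda\notin\Sigma_\theta,\quad|\lambda|=1 .
\]
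The lower order coefficients tend to $0$ uniformly. The mean oscillation of $a_j$ on any fixed ball tends to $0$. So we may assume that $a_j$ converges to a constant matrix $a$ in $L_{r,\loc}$ for all $r<\infty$. Let $A_\infty=-\sum a^{kl}\partial_k\partial_l$. By \eqref{eq:interior} we may assume that $u_j\to u$ in $C^1_\loc$ of the interior, where $|u|\le1$ and $(A_\infty-\lambda)u=0$.

The limit $u$ is not zero. This is clear if $x_j$ tends to an interior point. If $h_j\to0$, apply Lemma \ref{lem:layer} to $|u_j|^2$ with $r=1$ and $\kappa=4$, which Lemma \ref{lem:comp}(a) permits. We get $\frac14\le\max_{|y'|\le1}|u(y',h)|^2+5C_0h^2$ for every $0<h\le1$, and again $u\ne0$.

On $\R^n$ the Fourier transform gives $u=0$, because $\lambda\notin[0,\infty)$. It remains to show that $u=0$ in the half-space case.

\emph{Step 2: an energy inequality.} Let $0<\eps<1/2$ and $\eta(y)=\exp(-\eps\sqrt{1+|y|^2})$. Put $v_j=\eta u_j$, $v=\eta u$, $w_j=|v_j|^2$ and $w=|v|^2$. Since $\gamma_1\eta=0$, we have $\gamma_1w_j\le0$. For large $j$, with $C$ independent of $\eps$,
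\begin{equation}\label{eq:vj}
|(A_j^\circ-\lambda_j)v_j|\le C\eps(|v_j|+|\nabla v_j|)+1/j .
\end{equation}
Fix a continuous $\zeta$ with compact support in the open half-space and $0\le\zeta\le1$. By \eqref{eq:square}, \eqref{eq:vj} and Young's inequality,
\[
A_j^\circ w_j\le F_j:=2(\re\lambda_j+C\eps)w_j-2(1-\eps)\zeta a_j(\nabla v_j)+2/j .
\]
On bounded sets, $F_j$ converges in $L_q$ to $F=2(\re\lambda+C\eps)w-2(1-\eps)\zeta a(\nabla v)$. We claim that $\int F\ge0$.

The function $F+w$ is bounded and decays exponentially. By Proposition \ref{prop:classical} and scaling, the problem $(A_\infty+1)\Phi=F+w$, $\gamma_1\Phi=0$ has a solution which lies in $H^2_r(\R^n_+)$ for all $1<r<\infty$. On the half-ball $D_R^+$ about $0$ we have
\[
(A_j^\circ+1)(w_j-\Phi)\le g_j:=F_j+w_j-F-w-(A_j^\circ-A_\infty)\Phi,
\]
and $g_j\to0$ in $L_q(D_R^+)$. Solve $(A_j^\circ+1)e_j=|g_j|1_{D_R^+}$, $\gamma_1e_j=0$ on the dilated manifold. Proposition \ref{prop:classical} and Sobolev's inequality give $\sup|e_j|\le C\|g_j\|_{L_q(D_R^+)}\to0$. Lemma \ref{lem:bony}, applied to $w_j-\Phi-e_j$, yields
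\[
w_j-\Phi\le\max_{|y|=R}(\eta^2+|\Phi|)+2\sup|e_j|\quad\text{on }D_R^+.
\]
Letting $j\to\infty$ and then $R\to\infty$, we find $w\le\Phi$.

Let $\tilde a$ be the matrix with symmetric part $a$ and last row $(0,\dots,0,a^{nn})$. Let $\chi_R=\chi(\cdot/R)$, where $0\le\chi\in C_c^\infty$ equals $1$ near $0$. As $\partial_n\Phi=0$ on the boundary,
\[
\int\chi_RF\ge\int\chi_RA_\infty\Phi=\int\tilde a\nabla\Phi\cdot\nabla\chi_R .
\]
The right side tends to $0$, since $\nabla\Phi\in L_r$ with $r'>n$. This proves the claim.

Now let $\zeta\uparrow1$. We obtain $v\in H^1_2(\R^n_+)$, $\|v\|_{H^1_2}\le C\|v\|_2$, and
\begin{equation}\label{eq:energy}
\mathcal E(v):=\int\big(a(\nabla v)-\re\lambda\,|v|^2\big)\le C\eps\|v\|_2^2 .
\end{equation}
By \eqref{eq:vj}, also $\|(A_\infty-\lambda)v\|_2\le C\eps\|v\|_2$.

\emph{Step 3: conclusion.} The Dirichlet realization of $A_\infty$ in $L_2(\R^n_+)$ is selfadjoint and non-negative. Hence $v=v_0+v_1$, where $\|v_0\|_{H^1_2}\le C\eps\|v\|_2$ and $v_1\in H^1_2$ solves $(A_\infty-\lambda)v_1=0$. We show that
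\begin{equation}\label{eq:coercive}
\mathcal E(v_1)\ge(1-\cos\theta)\|v_1\|_2^2 .
\end{equation}
No boundary condition is involved, so a linear change of variables reduces this to $a=I$. The tangential Fourier transform then satisfies $\partial_n\hat v_1=-(|\xi|^2-\lambda)^{1/2}\hat v_1$. Therefore
\[
\mathcal E(v_1)=\iint\big(\big||\xi|^2-\lambda\big|+|\xi|^2-\re\lambda\big)|\hat v_1|^2\,d\xi\,dy_n,
\]
and the bracket is at least $|\lambda|-\re\lambda\ge1-\cos\theta$.

From \eqref{eq:energy} and \eqref{eq:coercive} we get $(1-\cos\theta)\|v\|_2^2\le C\eps\|v\|_2^2$. For small $\eps$ this forces $v=0$, a contradiction.
\end{proof}

\subsection*{Constants independent of the modulus}
\begin{proof}[Proof of Proposition \ref{prop:local}\,{\rm(b)}]
We work in a chart dilated by $\mu$, so that $|\lambda|=1$ and $|b|,|c|\le M/\mu$. First let $\re\lambda\le0$. Let $D$ be the Euclidean ball of radius $1/\delta$ about $x$, cut at the boundary. We claim that for small $\delta=\delta(n,M)$ and large $\mu$
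\begin{equation}\label{eq:gain}
|u(x)|\le(1-\delta)\max\big\{\|u\|_{L_\infty(D)},\ \delta^{-1}\|(A-\lambda)u\|_{L_\infty(D)}\big\}.
\end{equation}
Suppose that the maximum equals $1$ and $|u(x)|>1-\delta$. By Lemma \ref{lem:comp}(a), $A^\circ|u|^2\le2\delta$. There is a point $z$ at distance at least $1$ from the boundary with $D(z,1)\subset D$ and $|u(z)|\ge1-C\delta$. Indeed, either $z=x$ will do, or we apply Lemma \ref{lem:layer} with $h=1$ and $r=\delta^{-1/2}$.

Put $e=u(z)/|u(z)|$ and $v(y,t)=\exp(-\lambda t)u(y)$ on $D(z,1)\times(-1,0]$. Then $|v|\le1$ and $|(\partial_t+A^\circ)v|\le\delta+M\mu^{-1}(|\nabla v|+1)$. As in \eqref{eq:square}, for large $\mu$,
\[
(\partial_t+A^\circ)|v+e|^2\le4|(\partial_t+A^\circ)v|-2a(\nabla v)\le5\delta .
\]
So $\Psi=4-|v+e|^2+5\delta(t+1)$ is a supersolution, and $\Psi(z,0)\le C\delta$. The parallelogram identity gives $\Psi\ge|v-e|^2$. By the weak Harnack inequality of Krylov and Safonov \cite{KrS}, \cite[Chapter VII]{Lieb}, there are $s>0$ and a cylinder $Q\subset D(z,1)\times(-1,0)$, of size and relative position depending only on $n,M$, with
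\[
\int_Q|v-e|^{2s}\le\int_Q\Psi^s\le C\delta^s .
\]
The left side is bounded below by a positive constant. For if $|u(y)|\le1/2$, then $|v(y,t)-e|\ge1/2$ for all $t$. Otherwise $|v(y,t)-v(y,t')|\ge C^{-1}|t-t'|$ for $t,t'\in[-1,0]$, since $|\lambda|=1$. For small $\delta$ we have a contradiction, and \eqref{eq:gain} follows.

Iterate \eqref{eq:gain} $k$ times, where $(1-\delta)^k\le1/4$. On the ball of radius $k/\delta$ this gives
\[
|u(x)|\le\tfrac14\|u\|_\infty+\delta^{-1}\|(A-\lambda)u\|_\infty .
\]
If $|\lambda|=1$ and $|\arg\lambda|\ge\theta:=\pi/2-\delta/4$, there is $\lambda'$ with $|\lambda'|=1$, $\re\lambda'\le0$ and $|\lambda-\lambda'|\le\delta/4$. The last estimate for $\lambda'$ implies \eqref{eq:local} for $\lambda$.
\end{proof}

\subsection*{Exponential decay}
\begin{lem}\label{lem:iter}
Let $w,F\ge0$ be functions on a metric space, with $w$ bounded. Suppose that $w(x)\le\frac12\sup_{D(x,r)}w+F(x)$ for all $x$. Then $w(x)\le4\sup_y(2/3)^{d(x,y)/r}F(y)$.
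\end{lem}

\begin{proof}
Fix $x$ and put $S=\sup_y(2/3)^{d(x,y)/r}w(y)<\infty$. The hypothesis gives $S\le\frac34S+\sup_y(2/3)^{d(x,y)/r}F(y)$.
\end{proof}

\begin{cor}\label{cor:decay}
In both cases of Proposition \ref{prop:local}, every dissipative $u\in H^2_q(X)$ satisfies, with $\sigma=K^{-1}\log(3/2)$,
\[
|u(x)|\le6K\mu^{-2}\esssup_y\,e^{-\sigma\mu\,d(x,y)}|(A-\lambda)u(y)| .
\]
\end{cor}

\section{Bounded $H^\infty$-calculus}\label{sec:calculus}
We treat two cases together.
\begin{itemize}
\item[(I)] $1<p<\infty$, $\theta\in(0,\pi/2)$ is arbitrary, and constants may depend on $\omega$.
\item[(II)] $p\ge n$, $\theta$ is an angle for which Proposition \ref{prop:local}(b) holds on $X$ and for the model operators introduced below, and constants do not depend on $\omega$.
\end{itemize}
In both cases constants may depend on $X,p,M$ and the angles, but never on $\beta$. The number $\sigma>0$ may decrease from line to line. Given $\theta<\theta'<\vartheta<\pi/2$, our aim is to find $\nu$ such that $B=A_\beta+\nu$ satisfies, in $L_p$,
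\begin{equation}\label{eq:goal}
\begin{aligned}
\|(B-\lambda)^{-1}\|&\le C(1+|\lambda|)^{-1},&&\lambda\notin\Sigma_{\theta'},\\
\|f(B)\|&\le C\|f\|_\infty,&&f\in H^\infty_*(\Sigma_\vartheta).
\end{aligned}
\end{equation}
In the first two subsections $\beta$ is bounded and Lipschitz.

\subsection*{The flat cylinder}
We first take the manifold to be $Y=(\R/L\mathbb Z)^{n-1}\times[0,L]$ with a fixed $L\ge2$. Functions with $\gamma_1v=0$ extend by even reflection and periodicity to $\R^n$. The extensions solve equations with measurable coefficients and the same bounds. So the Harnack inequalities of Krylov and Safonov \cite{KrS,GT} and the Aleksandrov estimate \cite[Theorem 9.1]{GT} apply to them up to the boundary.

By Proposition \ref{prop:classical}, $A_\beta$ has compact resolvent in $L_q(Y)$. By Corollary \ref{cor:decay} it has no eigenvalues $\lambda\notin\Sigma_\theta$ with $|\lambda|\ge\mu_0^2$. For $\lambda\notin\Sigma_\theta$ and $\nu>0$ we have
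\begin{equation}\label{eq:shift}
\lambda-\nu\notin\Sigma_\theta,\qquad|\lambda-\nu|\ge(|\lambda|+\nu)\sin(\theta/2).
\end{equation}
Let $\nu\ge1+\mu_0^2/\sin(\theta/2)$ and $B=A_\beta+\nu$. Corollary \ref{cor:decay} shows that the part of $B-1$ in $L_\infty(Y)$ satisfies the resolvent estimate of a sectorial operator of type $\theta$. It therefore generates an analytic semigroup in the sense of \cite[Chapter 2]{Lunardi}, where a dense domain is not required. In the Cauchy integral for this semigroup take the boundary of $\Sigma_\theta\cup\{|\lambda|<1/|z|\}$ as the contour. Corollary \ref{cor:decay} then gives, for every $\theta'>\theta$ and $|\arg z|\le\pi/2-\theta'$,
\begin{equation}\label{eq:semigroup}
|e^{-zB}g(x)|\le Ce^{-\re z}\esssup_y\,e^{-\sigma d(x,y)/\sqrt{|z|}}|g(y)| .
\end{equation}

The same applies to $A^\circ$ and $\beta=0$. Put $P_t=e^{-tA_N^\circ}$ and $G_t=(1+tA^\circ_N)^{-1}$. By Lemma \ref{lem:comp}(b) and the Fredholm alternative, $G_t$ exists for all $t>0$, is positive, satisfies $G_t1=1$, and dominates $(1+tA_\beta)^{-1}$. Euler's formula $P_t=\lim_kG_{t/k}^k$ and its analogue for $A_\beta$ show that $P_t$ is positive, $P_t1=1$, and
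\begin{equation}\label{eq:dom}
|e^{-tB}g|\le P_t|g| .
\end{equation}
We have $G_t=t^{-1}\int_0^\infty e^{-s/t}P_s\,ds$. Applying the parabolic Harnack inequality for $2t\le s\le3t$, we get for $g\ge0$
\begin{equation}\label{eq:harnack}
P_tg(x)\le C_R\,G_tg(x'),\qquad d(x,x')\le R\sqrt t,\quad t\le1 .
\end{equation}

Since $G_1$ is compact on $L_q(Y)$ and $G_11=1$, there is $0\ne W\in L_{q'}(Y)$ with $G_1^*W=W$. The functions $|W|\le G_1^*|W|$ have the same integral, so they agree. Hence we may assume that $m=W\,dx$ is a probability measure. As $W$ annihilates the range of $A_N^\circ$, the measure $m$ is invariant under all $G_t$ and $P_t$. Put $V(x,r)=m(D(x,r))$.

\begin{lem}\label{lem:W}
\begin{enumerate}
\item[(a)] $V(x,2r)\le CV(x,r)$. In particular, $V(x,r)\ge C^{-1}\min(r,1)^N$ for some $N$.
\item[(b)] There is $t_0\in(0,1]$ such that, for $t=r^2\le t_0$ and $0\le g\in L_\infty$ supported in $D(y,r)$,
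\[
P_tg(x)\le CV(y,r)^{-1}e^{-\sigma d(x,y)/r}\int g\,dm .
\]
\item[(c)] $W>0$ a.e., and $\|W\|_{L_{p'}(D)}\le C|D|^{-1/p}m(D)$ for every ball $D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $r\le\operatorname{diam}Y$ and $t=\eps r^2$. For small $\eps$, \eqref{eq:semigroup} for $A^\circ_N$ gives $P_t1_{Y\setminus D(x,r)}(x)\le1/2$. Thus $P_t1_{D(x,r)}(x)\ge1/2$. By \eqref{eq:harnack}, $G_t1_{D(x,r)}\ge1/C$ on $D(x,2r)$. Now integrate against $m$.

(b) Let $t_0\le\mu_0^{-2}$, $\int g\,dm=1$ and $v=G_tg$. Then $\int v\,dm=1$. If $d(x,y)<2r$, the assertion follows by averaging \eqref{eq:harnack} over $x'\in D(y,r)$ with respect to $m$.

If $d(x,y)\ge2r$, then $(A^\circ+r^{-2})v=0$ on $D(x,r)$, and the elliptic Harnack inequality gives $v(x)\le C/V(x,r/2)$. By (a), $v\le C/V(y,r)$ on the set $\{2r\le d(\cdot,y)\le(K+2)r\}$. Beyond this set, \eqref{eq:local} gives $v(x)\le\frac12\sup_{D(x,Kr)}v$. Lemma \ref{lem:iter}, applied to $v1_{\{d(\cdot,y)\ge2r\}}$, yields the asserted bound for $v$. Finally $P_tg\le Cv$ by \eqref{eq:harnack}.

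(c) Let $D=D(y,r)$ with $t=r^2\le t_0$, and let $g$ be as in (b). We first show that
\begin{equation}\label{eq:inf}
\inf_DG_tg\le C|D|^{-1/p}\|g\|_p .
\end{equation}
In case (I) this follows from $\|G_tg\|_p\le C\|g\|_p$, which holds by Proposition \ref{prop:classical} after decreasing $t_0$. In case (II), let $v=G_tg$ attain its maximum $S$ at $x_0$. On the ball of radius $r$ about $x_0$ in $\R^n$ consider
\[
w=v-S+\eps S(1-|x-x_0|^2/t).
\]
It is non-positive on the sphere, and $w(x_0)=\eps S$. For small $\eps=\eps(n,M)$ we have on $\{w>0\}$
\[
A^\circ w\le(g-S/2+C\eps S)/t\le g/t .
\]
The Aleksandrov estimate gives $\eps S\le Cr^{-1}\|g\|_n$, and H\"older's inequality gives \eqref{eq:inf}.

By (a) and (b) there is a constant $R$ such that at most half of $\int P_tg\,dm=\int g\,dm$ comes from outside $D(y,Rr)$. With \eqref{eq:harnack} and \eqref{eq:inf},
\[
\int gW\,dx\le2V(y,Rr)\sup_{D(y,Rr)}P_tg\le Cm(D)|D|^{-1/p}\|g\|_p .
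\]
Duality proves the estimate for $r^2\le t_0$. A covering then gives $\|W\|_{L_{p'}(Y)}\le C$, which settles larger balls by (a).

Let $E=\{W=0\}$. H\"older's inequality yields $m(D)\le C(|D\setminus E|/|D|)^{1/p}m(D)$, and $m(D)>0$. So $E$ has no points of density, and $|E|=0$.
\end{proof}

Lemma \ref{lem:W}(c) says that $1/W$ lies in the Muckenhoupt class $\mathcal A_p(m)$, because
\[
\Big(\frac1{m(D)}\int_DW^{-1}dm\Big)\Big(\frac1{m(D)}\int_DW^{p'-1}dm\Big)^{p-1}=\frac{|D|\,\|W\|^p_{L_{p'}(D)}}{m(D)^p}\le C.
\]
We use the following theorem of Martell \cite[Section 7]{Martell}. The unweighted case is due to Duong and Robinson \cite{DR}.

\begin{thm}\label{thm:martell}
Let $m$ be a doubling measure on a metric space. Let $B$ be injective and sectorial of type $\theta<\pi/2$ in $L_2(m)$. Suppose that, for each $\theta'\in(\theta,\pi/2)$, $B$ has a bounded $H^\infty(\Sigma_{\theta'})$-calculus in $L_2(m)$ and the operators $e^{-zB}$, $|\arg z|\le\pi/2-\theta'$, have kernels with
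\[
|k_z(x,y)|\le CV(x,\sqrt{|z|})^{-1}e^{-\sigma d(x,y)/\sqrt{|z|}} .
\]
Then $\|f(B)g\|_{L_p(w\,dm)}\le C\|f\|_\infty\|g\|_{L_p(w\,dm)}$ for $1<p<\infty$, $w\in\mathcal A_p(m)$, $\vartheta>\theta$ and $f\in H_*^\infty(\Sigma_\vartheta)$.
\end{thm}

Its proof is a Calder\'on--Zygmund and good-$\lambda$ argument. The constant depends only on $p$, the angles, the doubling and $\mathcal A_p$ constants, and the constants in the hypotheses.

\begin{prop}\label{prop:model}
On $Y$ the estimates \eqref{eq:goal} hold. Moreover, for each $r_1>0$, $g\in L_\infty(Y)$ and $\lambda\notin\Sigma_{\theta'}$,
\begin{equation}\label{eq:off}
|(B-\lambda)^{-1}g(x)|\le C(r_1)(1+|\lambda|)^{-2}\|g\|_p\qquad\text{if }d(x,\supp g)\ge r_1 .
\end{equation}
\end{prop}

\begin{proof}
Let $|\arg z|\le\pi/2-\theta'$ and $t=\eps\min(|z|,1)$. Choose $\eps\le t_0$ so small that \eqref{eq:semigroup} applies to $z-t$, with a slightly smaller $\theta'$. Let $g$ be supported in $D(y,\sqrt t)$, and write $e^{-zB}g=e^{-(z-t)B}e^{-tB}g$. By \eqref{eq:dom}, Lemma \ref{lem:W}(b) and \eqref{eq:semigroup},
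\[
|e^{-zB}g(x)|\le Ce^{-\re z}V(y,\sqrt t)^{-1}e^{-\sigma d(x,y)/\sqrt{|z|}}\|g\|_{L_1(m)} .
\]
Bounded operators from $L_1(m)$ to $L_\infty$ have bounded kernels. Using the doubling property, we conclude that $e^{-zB}$ has a kernel with respect to $m$ such that
\begin{equation}\label{eq:kernel}
|k_z(x,y)|\le Ce^{-\re z}V(x,\sqrt{|z|})^{-1}e^{-\sigma d(x,y)/\sqrt{|z|}} .
\end{equation}
This holds for every $\theta'>\theta$.

By \eqref{eq:kernel} and Schur's test, $e^{-zB}$ extends to a bounded analytic semigroup on $L_2(m)$, which decays exponentially. It is strongly continuous, because $\|e^{-tB}g-g\|_\infty\le Ct\|Bg\|_\infty$ for $g\in C_c^\infty(Y^\circ)$. For real $t$ it is contractive, since $|e^{-tB}g|^2\le P_t(|g|^2)$ and $m$ is invariant. So in $L_2(m)$ the operator $B$ is invertible, m-accretive and sectorial of type $\theta$. By McIntosh's theorem \cite{McI}, \cite[Chapter 7]{Haase}, it has a bounded $H^\infty(\Sigma_{\theta'})$-calculus there for every $\theta'>\theta$, with a constant controlled by the resolvent bounds. Theorem \ref{thm:martell} with $w=1/W$ gives the second estimate in \eqref{eq:goal}, as $w\,dm=dx$.

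For $\lambda\notin\Sigma_{\theta'}$ we have $(B-\lambda)^{-1}=\int e^{\lambda z}e^{-zB}dz$. The integral is taken over a ray on which \eqref{eq:kernel} holds and $\re((\lambda-1)z)\le-C^{-1}(1+|\lambda|)|z|$. By \eqref{eq:kernel}, $e^{\re z}|e^{-zB}g|$ is bounded by a multiple of the maximal function of $g$ with respect to $m$. The maximal operator is bounded on $L_p(w\,dm)$, and the first estimate in \eqref{eq:goal} follows.

Finally, for $d(x,y)\ge r_1$, \eqref{eq:kernel} and Lemma \ref{lem:W}(a) give $|k_z(x,y)|\le C|z|e^{-\re z}$. Since $\|g\|_{L_1(m)}\le C\|g\|_p$, integration over the ray yields \eqref{eq:off}.
\end{proof}

\subsection*{Manifolds}
\begin{prop}\label{prop:manifold}
There is $\nu$ such that \eqref{eq:goal} holds on $X$ for all bounded Lipschitz $\beta\ge0$, with one constant $C$.
\end{prop}

\begin{proof}
Choose $L$ so large that every coordinate domain can be placed isometrically in $Y$, with its boundary part in $\{x_n=0\}$. On $Y$ consider the model operators $\chi_lA-(1-\chi_l)\Delta$ with boundary coefficients $\chi_l\beta$. They satisfy \eqref{eq:norm}, and their ellipticity constants and VMO moduli are controlled uniformly in $l$. Let $B_l$ be their realizations, shifted by $\nu$.

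Let $\Lambda$ be the set of $\lambda\notin\Sigma_{\theta'}$ for which $B-\lambda$ is invertible in $L_p(X)\cap L_q(X)$. It is relatively open, and non-empty by Proposition \ref{prop:classical}. Fix $\lambda\in\Lambda$, and put $\mu=|\lambda-\nu|^{1/2}$ and $r=K/\mu$. By \eqref{eq:shift}, a large $\nu$ ensures $\mu\ge\mu_0$ and $r\le r_0/2$. For bounded $g$ with compact support, put
\[
u=(B-\lambda)^{-1}\psi_lg,\qquad u_l=(B_l-\lambda)^{-1}\psi_lg,\qquad U_l'=\{d(\cdot,S_l)<2r_0\},
\]
and $w=|u-1_{U_l'}u_l|$. By \eqref{eq:off}, on $\{r_0\le d(\cdot,S_l)\le3r_0\}$ we have
\[
|u_l|\le\eta_l:=C(1+|\lambda|)^{-2}\|\psi_lg\|_p .
\]
We apply \eqref{eq:local} on $D(x,r)$ in three situations.
\begin{itemize}
\item If $d(x,S_l)\le2r_0-r$, then $u-u_l$ is a dissipative solution of the homogeneous equation on this ball. So $w(x)\le\frac12\sup_{D(x,r)}w$.
\item If $d(x,S_l)\ge2r_0+r$, the same holds with $u$ in place of $u-u_l$.
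\item In between, \eqref{eq:local} for $u$ gives $w(x)\le\frac12\sup_{D(x,r)}(w+\eta_l)+\eta_l$.
\end{itemize}
Lemma \ref{lem:iter} now shows that $w(x)\le8\eta_l\,(2/3)^{(d(x,S_l)-3r_0)_+/r}$.

For large $\nu$ this decay is faster than the volume growth of $X$. Summing over $l$ with Schur's test, we obtain
\begin{equation}\label{eq:patch}
\Big\|(B-\lambda)^{-1}g-\sum_l1_{U_l'}(B_l-\lambda)^{-1}\psi_lg\Big\|_p\le C(1+|\lambda|)^{-2}\|g\|_p .
\end{equation}
With Proposition \ref{prop:model} and the bounded overlap, this gives the first estimate in \eqref{eq:goal} for $\lambda\in\Lambda$. The same argument applies with $q$ in place of $p$. Hence $\Lambda$ is closed, and so it is the whole complement of $\Sigma_{\theta'}$. By density and the resolvent identity, this set also lies in the resolvent set of $B$ in $L_p(X)$.

The right side of \eqref{eq:patch} is integrable over $\partial\Sigma_{\theta'}$. Thus $f(B)$ differs from $\sum_l1_{U_l'}f(B_l)\psi_l$ by an operator of norm at most $C\|f\|_\infty$. The second estimate in \eqref{eq:goal} follows from Proposition \ref{prop:model}.
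\end{proof}

\subsection*{Borel boundary coefficients}
\begin{lem}\label{lem:limit}
Let the operators $B_j$ satisfy \eqref{eq:goal} with one constant. Suppose that, for some $s\ge0$, $(B_j+s)^{-1}$ converges strongly to an operator with dense range. Then $B_j\to B$ for a closed, densely defined $B$ which satisfies \eqref{eq:goal} with the same constant.
\end{lem}

\begin{proof}
Neumann series extend the strong convergence to all $\lambda\notin\Sigma_{\theta'}$. The limit $R(\lambda)$ is a pseudo-resolvent with dense range and $\|\lambda R(\lambda)\|\le C$. Hence $-\lambda R(\lambda)\to1$ strongly as $\lambda\to-\infty$. So $R(\lambda)$ is injective and is the resolvent of an operator $B$. By dominated convergence, $f(B_j)\to f(B)$ strongly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:def} and Theorems \ref{thm:main}, \ref{thm:meas}\,{\rm(a)}]
The Borel functions $\partial X\to[0,\bar\beta]$, $\bar\beta<\infty$, form the smallest class which contains the Lipschitz ones and is closed under pointwise limits of sequences. With (iii) this proves uniqueness. It remains to construct the $A_\beta$ and to verify \eqref{eq:goal}.

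Choose $\nu$ as in Proposition \ref{prop:manifold} for both $A$ and $A^\circ$, and let $\mu^2\ge\nu$. For bounded Lipschitz $\beta$ and $h\in B_p^{1-1/p}(\partial X)$, let $N_\beta h\in H^2_p(X)$ solve
\[
(A+\mu^2)v=0,\qquad T_\beta v=h .
\]
It exists by Proposition \ref{prop:manifold} and the trace theorem \cite{GS}, and the definitions for $p$ and $q$ are consistent. Define $N^\circ_\beta$ likewise for $A^\circ$.

Take $0\le\eta\in C_c^\infty([0,1))$ with $\eta'(0)=-1$. Lemma \ref{lem:comp}(b) with
\[
U=\mu^{-1}\big(C+\eta(\mu\,d(\cdot,\partial X))\big)\sup|h|
\]
shows that $\sup|N_0h|\le C_1\mu^{-1}\sup|h|$ for $h\in B^{1-1/q}_q(\partial X)$ and large $\mu$. This space is dense in $C_0(\partial X)$. Hence $N_0h(x)=\int h\,dn_x$ with complex measures $n_x$ of total variation at most $C_1/\mu$. By this formula $N_0$ extends to bounded Borel functions, and the extension preserves bounded pointwise convergence.

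Let $0\le\beta\le\bar\beta$ be Borel, $\mu\ge2C_1\bar\beta$ and $g\in C_c(X)$. Define the uniformly convergent series
\[
u_\beta=\sum_{j\ge0}(-N_0\beta\gamma_0)^j(A_N+\mu^2)^{-1}g .
\]
If $\beta_j\to\beta$ pointwise within $[0,\bar\beta]$, then $u_{\beta_j}\to u_\beta$ pointwise. Consider the class of all $\beta$ with the following two properties:
\begin{itemize}
\item $|u_\beta|\le(A_N^\circ+\mu^2)^{-1}|g|$ for all $g\in C_c(X)$;
\item $g\mapsto u_\beta$ extends to the resolvent $(A_\beta+\mu^2)^{-1}$ of an extension $A_\beta$ of $A|_{C_c^\infty(X^\circ)}$, and $A_\beta+\nu$ satisfies \eqref{eq:goal} with the constant of Proposition \ref{prop:manifold}.
\end{itemize}
The class contains the Lipschitz functions. Indeed, the Robin solution satisfies $u=(A_N+\mu^2)^{-1}g-N_0\beta\gamma_0u$ and hence equals $u_\beta$, and Lemma \ref{lem:comp}(b) gives the bound. The class is closed under pointwise limits, by dominated convergence and Lemma \ref{lem:limit}; the range of the limit contains $C^\infty_c(X^\circ)$. So it contains all Borel functions with values in $[0,\bar\beta]$. This defines $A_\beta$ for bounded $\beta$, with (i) and (ii). By uniqueness, $A_\beta$ does not depend on $\bar\beta$, $\mu$ or the angles.

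Now fix $\mu^2\ge\nu$, and put $u_\beta=(A_\beta+\mu^2)^{-1}g$ and $U_\beta=(A^\circ_\beta+\mu^2)^{-1}|g|$. For Lipschitz $\beta\le\beta'$ we have $|u_\beta|\le U_\beta$, and therefore on $\partial X$
\[
|T_{\beta'}(u_\beta-u_{\beta'})|=(\beta'-\beta)|u_\beta|\le(\beta'-\beta)U_\beta=T_{\beta'}(U_\beta-U_{\beta'}).
\]
Lemma \ref{lem:comp}(b) gives
\[
|u_\beta-u_{\beta'}|\le U_\beta-U_{\beta'},\qquad U_{\beta'}\ge0 .
\]
Apply (ii) first to $\beta$ and then to $\beta'-\beta$. It follows that these inequalities hold for all bounded Borel $\beta\le\beta'$. For arbitrary $\beta$, the functions $U_{\min(\beta,k)}$ thus decrease and converge in $L_p$. So $u_{\min(\beta,k)}$ converges in $L_p$, and Lemma \ref{lem:limit} provides $A_\beta$ with (iii) and \eqref{eq:goal}.

By \eqref{eq:interior}, the properties $\mathcal D(A_\beta)\subset H^2_{p,\loc}(X^\circ)$ and $A_\beta u=Au$ are preserved in all these limits. Case (I) gives Theorem \ref{thm:main}, and case (II) gives Theorem \ref{thm:meas}(a).
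\end{proof}

\subsection*{Measurable leading coefficients}
\begin{proof}[Proof of Theorem \ref{thm:meas}\,{\rm(b)}]
Mollify the tensor $a$ in the charts and patch with the $\psi_l$. This gives operators $A_j$ with smooth, uniformly continuous $a_j\to a$ a.e., whose lower order coefficients also converge a.e. They are $M'$-elliptic with $M'=M'(X,M)$, and after a common shift they satisfy \eqref{eq:norm}. We take for $\vartheta_0$ the angle of case (II) for $M'$. Then \eqref{eq:goal} holds for $(A_j)_T+\nu$ uniformly in $j$.

Fix a large $\mu$. For $g\in C_c(X)$ put $u_j=((A_j)_T+\mu^2)^{-1}g$. The bound of Corollary \ref{cor:decay} passes to Borel $\beta$. So $|u_j|\le Ce^{-\sigma\mu\,d(\cdot,\supp g)}$, and the right side lies in $L_p(X)$. By \eqref{eq:interior}, $u_j\in H^2_{q,\loc}(X^\circ)$, and $|A_j^\circ u_j|\le C(1+|\nabla u_j|)$. Let $h_j$ be the real or the imaginary part of $u_j$. By \eqref{eq:square}, for $0<\eps<1$,
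\[
A_j^\circ(\pm h_j+\eps|u_j|^2)\le C(1+|\nabla u_j|)-2\eps a_j(\nabla u_j)\le C_\eps .
\]
Thus $h_j$ is within $C\eps$ of a subsolution and of a supersolution. Apply the weak Harnack inequality \cite[Theorem 9.22]{GT} as in the usual proof of the H\"older estimate. On interior balls it gives
\[
\osc_{D(x,r/2)}h_j\le(1-\delta)\osc_{D(x,r)}h_j+C\eps+C_\eps r^2,
\]
with $\delta>0$ independent of $j,r,\eps$. Hence $(u_j)$ is equicontinuous in $X^\circ$, and so relatively compact in $L_p(X)$.

By a diagonal argument, a subsequence of the resolvents converges strongly to an operator $R$. For $u\in C_c^\infty(X^\circ)$ we have $A_ju\to Au$ in $L_p$, and hence $R(A+\mu^2)u=u$. Lemma \ref{lem:limit} completes the proof.
\end{proof}

\section{The Domain}\label{sec:domain}
In Theorem \ref{thm:domain}, the conjugation with $e^\rho$ replaces $\varphi_0$ by $\varphi_0+\varphi_1$. After dividing by this function we may assume that
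\[
T=\gamma_0+\varphi\gamma_1,\qquad\varphi\ge0,
\]
where $\varphi$ is bounded and as regular as $\varphi_0$ and $\varphi_1$. The functions $\beta_k=\min(1/\varphi,k)$ are Lipschitz.

\begin{proof}[Proof of Theorem \ref{thm:domain}\,{\rm(a)}]
First let $a$ be in VMO. Fix $\mu^2\ge\nu$ and $u\in H^2_p(X)\cap\ker T$. With $m_k=(1-k\varphi)_+$ we have $T_{\beta_k}u=m_k\gamma_1u$. Therefore
\[
u-(A_{\beta_k}+\mu^2)^{-1}(A+\mu^2)u=N_{\beta_k}(m_k\gamma_1u).
\]
By Proposition \ref{prop:def}(iii), it suffices to show that $N_{\beta_k}(m_kh)\to0$ in $L_p(X)$ for every $h\in B^{1-1/p}_p(\partial X)$.

Let $h$ be Lipschitz with compact support. We have $0\le m_k\le1$ and $m_k\le\beta_k/k$. So Lemma \ref{lem:comp}(b) applies with $U=N_0^\circ|h|$ and with the constant $U=\sup|h|/k$. It gives
\[
|N_{\beta_k}(m_kh)|\le\min\{N^\circ_0|h|,\ \sup|h|/k\},
\]
which tends to $0$ in $L_p$. The first bound also shows that the operators $h\mapsto N_{\beta_k}(m_kh)$ are uniformly bounded from $B_p^{1-1/p}$ to $L_p$. The general case follows by density.

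For measurable $a$, the function $u$ lies in the domain of every $(A_j)_T$, and $A_ju\to Au$ in $L_p$. Hence $u\in\mathcal D(A_T)$ and $A_Tu=Au$.
\end{proof}

For part (b) we may assume $\alpha<1$. We begin on the half-space.

\begin{lem}\label{lem:ext}
Every $0\le\varphi\in C_b^{1,\alpha}(\R^{n-1})$ has an extension $0\le\tilde\varphi\in C^1_b(\overline{\R^n_+})$, smooth in the interior, with $\gamma_1\tilde\varphi=0$ and
\[
\partial_n\tilde\varphi\ge0,\qquad|\nabla\tilde\varphi|\le C\tilde\varphi^{\alpha/(1+\alpha)},\qquad|\nabla^2\tilde\varphi|\le C(1+x_n^{\alpha-1}).
\]
\end{lem}

\begin{proof}
Let $\varphi_\tau$ be the convolution of $\varphi$ with an even, non-negative mollifier at scale $\tau$. Then $|\partial_\tau\varphi_\tau|\le C\tau^\alpha$, and all second derivatives in $(x',\tau)$ are $O(\tau^{\alpha-1})$. We have
\[
0\le\varphi_\tau(x'+y)\le\varphi_\tau(x')+y\cdot\nabla'\varphi_\tau(x')+C|y|^{1+\alpha}.
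\]
Optimizing in $y$ gives Glaeser's inequality $|\nabla'\varphi_\tau|\le C\varphi_\tau^{\alpha/(1+\alpha)}$. Now take $\tilde\varphi=\varphi_\tau+C'\tau^{1+\alpha}$ with $\tau=x_n/(1+x_n)$ and $C'$ large.
\end{proof}

\begin{prop}\label{prop:half}
Let $X=\overline{\R^n_+}$, let $a$ be in VMO, and let $0\le\varphi\in C_b^{1,\alpha}$ with $1-1/p<\alpha<1$. For large $\mu$ there is a right inverse $\mathcal S:L_p\to H^2_p\cap\ker T$ of $A+\mu^2$ with $\|\mathcal Sg\|_{p,\mu}\le C\|g\|_p$. The constant and the threshold for $\mu$ depend only on $n,p,M,\omega,\alpha$ and $\|\varphi\|_{C^{1,\alpha}_b}$.
\end{prop}

\begin{proof}
For $s\ge0$ let $F_s(x)=(x',x_n+s\tilde\varphi(x))$. This map is injective with Jacobian at least $1$, so composition with it is a contraction on $L_p(\R^n_+)$. Define
\[
\mathcal Kv=\int_0^\infty e^{-s}\,v\circ F_s\,ds .
\]
The inequality $\sup_t|G(t)|^p\le p\|G\|_p^{p-1}\|G'\|_p$ on $\R_+$ and the assumption $(\alpha-1)p>-1$ give
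\begin{equation}\label{eq:hardy}
\big\|(1+x_n^{\alpha-1})\,|\nabla v|\circ F_s\big\|_p\le C\mu^{-1+1/p}\|v\|_{p,\mu},\qquad\mu\ge1 .
\end{equation}
With the chain rule it follows that $\|\mathcal Kv\|_{p,\mu}\le C\|v\|_{p,\mu}$. On the boundary, $\varphi\,\partial_n(v\circ F_s)=\partial_s(v\circ F_s)$. An integration by parts in $s$ therefore shows that
\[
T\mathcal Kv=\gamma_0v,
\]
first for smooth $v$ and then for all $v\in H^2_p$.

Given $g\in L_p$, let $u_D$ and $u_N$ solve $(A+\mu^2)u=g$ with Dirichlet and Neumann conditions. Put
\[
v=u_D-u_N,\qquad u=u_N+\mathcal Kv .
\]
Then $Tu=\gamma_0u_N+\gamma_0v=0$ and $\|u\|_{p,\mu}+\|v\|_{p,\mu}\le C\|g\|_p$. By a Neumann series it suffices to show that $\|(A+\mu^2)\mathcal Kv\|_p\le\frac12\|g\|_p$ for large $\mu$.

Since $(A+\mu^2)v=0$, the chain rule gives
\begin{equation}\label{eq:error}
\begin{aligned}
|(A+\mu^2)(v\circ F_s)|\le{}&C\big(|a-a\circ F_s|+(1+s)s|\nabla\tilde\varphi|\big)\,|\nabla^2v|\circ F_s\\
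&+C(1+s)\big((1+x_n^{\alpha-1})|\nabla v|\circ F_s+|v|\circ F_s\big).
\end{aligned}
\end{equation}
By \eqref{eq:hardy}, the second line has norm at most $C(1+s)\mu^{-1+1/p}\|g\|_p$.

For the first line, let $\Lambda\ge1$ and $\delta=\Lambda/\mu$. Multiply $v$ by a cut-off which vanishes for $x_n<\delta/2$ and equals $1$ for $x_n>\delta$. Proposition \ref{prop:classical} gives
\[
\|\nabla^2v\|_{L_p(x_n>\delta)}\le C\Lambda^{-1}\|g\|_p .
\]
So the points with $F_s(x)_n>\delta$ contribute at most $C(1+s)^2\Lambda^{-1}\|g\|_p$. At the remaining points $s\tilde\varphi\le\delta$, and Lemma \ref{lem:ext} gives $s|\nabla\tilde\varphi|\le C(1+s)\delta^{\alpha/(1+\alpha)}$.

It remains to estimate the term with $a-a\circ F_s$ at these points. Cover $\{0<x_n\le\delta\}$ by the dyadic cubes $Q=Q'\times[h,2h)$ of side $h\le\delta$. The enlarged cubes $Q^*=\frac32Q$ have bounded overlap. Subtract from $v$ the affine function which has the same mean values of $v$ and $\nabla v$ on $Q^*$. Since $\mu h\le\Lambda$, the rescaled estimate \eqref{eq:interior} and Poincar\'e's inequality yield
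\[
\Big(|Q|\int_Q|\nabla^2v|^{2p}\Big)^{1/2}\le C_\Lambda\int_{Q^*}\big(|\nabla^2v|+\mu|\nabla v|+\mu^2|v|\big)^p .
\]
Both $Q$ and $F_s^{-1}(Q)$ lie in $\hat Q=Q'\times(0,2h)$. As $a$ is bounded,
\[
\int_{F_s^{-1}(Q)}|a-a\circ F_s|^{2p}\le C\int_{\hat Q}|a-a_{\hat Q}|^{2p}\le C|Q|\,\omega(C\delta).
\]
Apply the Cauchy--Schwarz inequality on each $F_s^{-1}(Q)$ and sum over $Q$. The remaining term then has norm at most $C_\Lambda\omega(C\delta)^{1/(2p)}\|g\|_p$.

Integrating \eqref{eq:error} against $e^{-s}ds$, we obtain
\[
\|(A+\mu^2)\mathcal Kv\|_p\le C\big(\Lambda^{-1}+\mu^{-1+1/p}+\delta^{\alpha/(1+\alpha)}+C_\Lambda\omega(C\delta)^{1/(2p)}\big)\|g\|_p .
\]
Choose first $\Lambda$ and then $\mu$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:domain}\,{\rm(b)}]
Place each coordinate domain in the half-space. Let $\mathcal S_l$ be the right inverse for $\chi_lA-(1-\chi_l)\Delta$ and $\chi_l\varphi$. Choose cut-offs $\chi_l'$ with uniformly bounded derivatives and $\gamma_1\chi_l'=0$, equal to $1$ on $S_l$ and supported where $\chi_l=1$. Then $\mathcal S=\sum_l\chi_l'\mathcal S_l\psi_l$ maps $L_p(X)$ into $H^2_p(X)\cap\ker T$, and
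\[
(A+\mu^2)\mathcal S=1+\sum_l[A,\chi_l']\mathcal S_l\psi_l .
\]
The last sum has norm $O(1/\mu)$. So, for large $\mu$, $A+\mu^2$ maps $H^2_p(X)\cap\ker T$ onto $L_p(X)$. By part (a), the injective operator $A_T+\mu^2$ extends this surjective one. Hence the two coincide.
\end{proof}

\section{Counterexamples}\label{sec:sharp}
We now prove Theorem \ref{thm:sharp}.

\subsection*{The critical H\"older exponent}
Let $\alpha=1-1/p$ and $s=1+\alpha$. Let $0\le\varphi\in C^{1,\alpha}$ depend only on $x_1$. Suppose that, for some $\mu^2\ge\nu$, a function $u\in H^2_p(X)$ solves the problem in (a). By Theorem \ref{thm:domain}(a), $u$ is the $L_p$-limit of the solutions $u_k$ of $(\mu^2-\Delta)u_k=1$, $T_{\beta_k}u_k=0$.

Let $u_D=u_D(x_n)$ solve this equation with $\gamma_0u_D=0$. Then $\gamma_1u_D$ is a negative constant. Let $\Phi\in C^{1,\alpha}(X)$ solve $(\mu^2-\Delta)\Phi=0$, $\gamma_0\Phi=\varphi$, see \cite[Section 8.11]{GT}. Since $\beta_k\varphi\le1$, there is $\eps>0$ with $T_{\beta_k}(u_D+\eps\Phi)<0$ for all $k$. The maximum principle gives $u_k\ge u_D+\eps\Phi$, and hence $\gamma_0u\ge\eps\varphi$. Thus $h=-\gamma_1u$ satisfies
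\[
h\in B_p^{1-1/p},\qquad\varphi h=\gamma_0u\in B_p^{2-1/p},\qquad h\ge\eps\ \text{ a.e.\ on }\{\varphi>0\}.
\]
Let $\delta_z$ and $\delta_z^2$ be the first and the symmetric second difference in $x_1$ with step $z$. The two Besov conditions imply
\[
\int_0^1\|\delta_zh\|_p^p\,z^{-p}\,dz+\int_0^1\|\delta_z^2(\varphi h)\|_p^p\,z^{-2p}\,dz<\infty .
\]
Moreover,
\[
\delta_z^2(\varphi h)=h\,\delta_z^2\varphi+\varphi(\cdot+z)\,\delta_zh+\varphi(\cdot-z)\,\delta_{-z}h,
\]
and $\varphi(\cdot\pm z)\le Cz$ wherever $\varphi\le z$. It follows that
\begin{equation}\label{eq:necessary}
\int_0^1\int_{\{0<\varphi\le z\}}|\delta_z^2\varphi|^p\,dx_1\,\frac{dz}{z^{2p}}<\infty .
\end{equation}

We construct $\varphi$ violating \eqref{eq:necessary}. Let
\[
w_J(t)=\sum_{j\ge J}2^{-js}(2+\cos2^jt).
\]
These functions are bounded in $C^{1,\alpha}$, and they satisfy $0<w_J\le C_22^{-Js}$ and $|w_J'|\le C2^{-J\alpha}$. For large $J$ choose disjoint intervals $I_J\subset(0,2\pi)$ of length $J^{-2}$. Let $\zeta_J\ge0$ be dilates of a fixed cut-off, supported in $I_J$ and equal to $1$ on its middle half. Then $\varphi=\sum_J\zeta_Jw_J$ belongs to $C^{1,\alpha}$.

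Let $C_22^{-Js}\le z\le2^{-J}$, and choose $j\ge J$ with $1\le2^jz<2$. The Fourier coefficient of $\delta_z^2w_J$ at frequency $2^j$ has modulus $2^{-js}(1-\cos2^jz)\ge z^s/C$. So the mean of $|\delta_z^2w_J|^p$ over a period, which has length $2\pi2^{-J}$, is at least $z^{2p-1}/C$. On the middle quarter of $I_J$ we have $0<\varphi\le z$ and $\delta_z^2\varphi=\delta_z^2w_J$. This interval therefore contributes at least
\[
\frac1{CJ^2}\int_{C_22^{-Js}}^{2^{-J}}\frac{dz}z\ge\frac1{C'J}
\]
to \eqref{eq:necessary}. The sum over $J$ diverges, which proves (a).

\subsection*{Exponents below the dimension}
Let $p<n$ and $1<\kappa<\min(2,n/p)$, and put $\ell=(n-1)/(\kappa-1)$. Take an interior point as the origin. Let $a=I+(\ell-1)x\otimes x/|x|^2$ near it, $a=I$ elsewhere, and $b=c=0$. On radial functions near the origin,
\[
A=-\ell\big(\partial_r^2+(\kappa-1)r^{-1}\partial_r\big).
\]
With $\varrho=1-\kappa/2$ and the modified Bessel function $K_\varrho$, the function $U(r)=r^\varrho K_\varrho(r)$ solves $U''+(\kappa-1)r^{-1}U'=U$ and decays exponentially. It has the form $F_1(r^2)+r^{2-\kappa}F_2(r^2)$ with smooth $F_1,F_2$. Since $\kappa p<n$, it lies in $H^2_p(\R^n)$.

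Let $u_\mu=\chi\,U(\mu|x|)$, where $\chi$ is a fixed cut-off near the origin. Then $u_\mu$ is an $H^2_p$-limit of functions in $C_c^\infty(X^\circ)$, so it lies in the domain of every closed extension. But
\[
\|(A+\ell\mu^2)u_\mu\|_p\le Ce^{-\mu/C},\qquad\|u_\mu\|_p\ge\mu^{-n/p}/C .
\]
As $\mu\to\infty$ this contradicts sectoriality after any shift. This proves (b).

\subsection*{Angles close to $\pi/2$}
For $k>0$ define the following functions of $x_1$:
\[
\xi=k\cos x_1,\qquad\eta=\tfrac12k^2\sin2x_1,\qquad e=\xi+\eta .
\]
The operator
\[
A^{(k)}=-\partial_1^2+2e\,\partial_1\partial_2-\big(e^2+k(2-\sin x_1)\big)\partial_2^2-\sum_{j\ge3}\partial_j^2
\]
is uniformly elliptic on $\R^n$, because the upper $2\times2$ block of its matrix has determinant at least $k$. Let
\[
u=\exp\Big(ix_2+\int_0^{x_1}(\xi+i\eta)\,dt\Big).
\]
Then $|u|$, $1/|u|$ and $|\nabla u|$ are bounded, and
\begin{align*}
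\re\frac{A^{(k)}u}{u}&=-\xi'-\xi^2+(e-\eta)^2+k(2-\sin x_1)=2k,\\
\im\frac{A^{(k)}u}{u}&=-\eta'+2\xi(e-\eta)=k^2 .
\end{align*}
So $A^{(k)}u=\lambda u$ with $\lambda=2k+ik^2$. Given $\vartheta<\pi/2$, choose $k$ with $\arg\lambda>\vartheta$.

Take disjoint balls $D_j\subset X^\circ$ with radii $r_j$, and numbers $\mu_j$ with $\mu_jr_j\to\infty$. On $D_j$ let $A$ have the coefficients of $A^{(k)}$ evaluated at $\mu_jx$, and let $A=-\Delta$ elsewhere. Let $u_j$ be $u(\mu_jx)$ times a cut-off adapted to $D_j$. Then $u_j\in C_c^\infty(X^\circ)$ and
\[
\|(A-\mu_j^2\lambda)u_j\|_p\le C\mu_jr_j^{-1}\|u_j\|_p=o(\mu_j^2)\|u_j\|_p .
\]
If an extension of $A+\nu$ were sectorial of type $\vartheta$, the left side would be at least $\mu_j^2\|u_j\|_p/C$ for large $j$. This proves (c) and completes the proof of Theorem \ref{thm:sharp}.

\end{document}
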